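\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,enumerate}
\def\C{\mathbb C}\def\R{\mathbb R}\def\Q{\mathbb Q}\def\Z{\mathbb Z}
\def\om{\omega}\def\be{\beta}\def\ga{\gamma}\def\de{\delta}\def\De{\Delta}
\def\ep{\epsilon}\def\si{\sigma}\def\di{\partial}\def\tX{\tilde X}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}

\title[Fast cycles and the weights]{Fast cycles at all the jumps of weights, and inner Lipschitz invariance of the weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X$ be a perturbation of an $n$-dimensional weighted-homogeneous complete intersection with weights $\om_1\le\dots\le\om_N$. Kerner and Mendes obtained a fast cycle on $X$ from the first jump of the weights, under assumptions on a hyperplane section. We obtain cycles from all the jumps among $\om_1,\dots,\om_n$, with no assumption on sections. For isolated singularities a numerical condition suffices, and the vanishing rates are exactly the ratios $\om_{k+1}/\om_1$.

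Our main result is that these ratios are intrinsic. Among semi-weighted-homogeneous hypersurface germs of weighted degree $d\ge7\sum\om_i$, in any dimension, the subanalytic inner Lipschitz type determines $(\om_1:\dots:\om_n)$.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{}
A complex-analytic germ $X\subset(\C^N,o)$ carries the inner metric, measured by lengths of paths in $X$. Topologically $X$ is a cone. Metrically it is seldom one, because parts of the link can shrink faster than linearly. If $X$ is (close to) weighted-homogeneous, one expects the rates of shrinking to be ratios of the weights $\om_1\le\dots\le\om_N$.

For surfaces this goes back to \cite{BF}, \cite{BFN}, \cite{Fe}. In particular, \cite{BFN} distinguishes two weighted-homogeneous normal surfaces when $\om_2/\om_1$ of one exceeds $\om_N/\om_1$ of the other. The inner geometry of normal surfaces was classified in \cite{BNP}. In higher dimensions the choking horns of \cite{BFGO} obstruct metric conicalness. For the \emph{outer} metric, which carries more information, the weights of Brieskorn--Pham germs were recently shown to be invariants, \cite{FMS}.

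Kerner and Mendes \cite{KM} introduced fast cycles of all dimensions. Their main theorem concerns a perturbation $X$ of a weighted-homogeneous complete intersection $X_o$ of dimension $n$, with $\om_1=\dots=\om_r<\om_{r+1}$. It requires $X\cap V(x_1)$ to be reduced and $r<n-\dim\mathrm{Sing}[X\cap V(x_1)]$. The resulting cycle has vanishing rate at least $\om_{r+1}/\om_1$, with equality under a further assumption. Two questions remain. Do the other weights appear in the inner geometry? Can the weights be recovered from it?

\subsection{Fast cycles at all the jumps}
Normalize $\om_1=1$. Call $k$ a \emph{jump} if $\om_k<\om_{k+1}$. In place of a hyperplane section we use the generic fibre of $(x_1,\dots,x_k):X_o\to\C^k$. Theorem \ref{criterion} turns its top homology into a fast cycle on $X$, for arbitrary singularities of $X_o$. The cycle has a \emph{level}, which measures how wide a neighborhood it survives in. The fast cycles of \cite{KM} are those of level $1$. For isolated complete intersection singularities (ICIS) we get:

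\smallskip\noindent
{\bf Theorem \ref{icis}.} {\em Let $X_o$ be an ICIS of degrees $p_1\le\dots\le p_c$. Let $k<n$ be a jump, with $p_i>\om_k+\om_{n+i}$ for some $i$. Then $X$ has a fast cycle of level $\om_k$, of homotopy type $\vee^{\mu_k}S^{n-k}$ with $\mu_k>0$, and of vanishing rate exactly $\om_{k+1}$.}

\smallskip
The numerical condition is automatic if $p_c\ge2\om_N$, and it cannot be dropped. The tangent cones of our cycles are half-lines, so for $r>1$ the cycles differ in shape from those of \cite{KM}.

\subsection{Invariance of the weights}
A germ $V(f_d+f_{>d})\subset(\C^{n+1},o)$ is \emph{semi-weighted-homogeneous} if $f_d$ is weighted-homogeneous of degree $d$ with an isolated critical point, and $f_{>d}$ has higher weighted order.

\smallskip\noindent
{\bf Theorem \ref{main}.} {\em Let $X,\tX\subset(\C^{n+1},o)$ be semi-weighted-homogeneous, with $\sum\om_i\le d/7$ and $\sum\tilde\om_i\le\tilde d/7$. If they are subanalytically inner bi-Lipschitz equivalent, then $(\om_1:\dots:\om_n)=(\tilde\om_1:\dots:\tilde\om_n)$.}

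\smallskip
Nothing is assumed on the monomials of $f_d$ or on the perturbation. The bound holds, e.g., whenever the multiplicity exceeds $7(n+1)$.

The difficulty is that $X$ can also have fast cycles whose rates are not ratios of weights. We single out the cycles of Theorem \ref{icis} by size: the small balls around them have nearly the largest possible Euler characteristic. Homology of small balls at varying scales is also used in \cite{FMS}, following \cite{MD}. Our estimates adapt three classical tools: Teissier's Bertini theorem for integral closures \cite{Te}, Broughton's tame polynomials \cite{Br}, and the computation of Euler characteristics by logarithmic forms, \cite{Si}, \cite{Hu}.

\subsection{}
The natural full statement is Theorem \ref{main} under the usual normalization $\om_i\le d/2$ alone. We neither prove nor disprove it. The constant $7$ enters through the estimates of Proposition \ref{balls}.

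\section{Notations, conventions, preliminaries}
\subsection{}\label{basics}
\begin{enumerate}[\bf i.]
\item The weights are rational, $1=\om_1\le\dots\le\om_N$. Put $s^\om x=(s^{\om_i}x_i)_i$ and $\si(x)=\max|x_i|^{1/\om_i}$, also for subsets of the coordinates. Let $\pi_k(x)=(x_1,\dots,x_k)$.

The germ $X_o=V(f_{p_1},\dots,f_{p_c})$ is a weighted-homogeneous complete intersection of dimension $n=N-c\ge2$, with $f_{p_i}\in(x)^2$ of degrees $p_1\le\dots\le p_c$. The germ $X$ is defined by $f_{p_i}+f_{>p_i}$, where $f_{>p_i}$ has weighted order $>p_i$. For $v\in\C^k$ take the scheme $F_v=X_o\cap\pi_k^{-1}(v)\subset\C^{N-k}$.

\item Subanalytic means globally subanalytic. We freely use Hardt triviality, subanalytic choice and dimension theory, \cite{vdD}. An \emph{arc} is a continuous subanalytic map $\ga(s)$, $0\le s\ll1$, with $\ga(0)=o$. Its parametrization is part of the data. The constants in $\lesssim$ and $\asymp$ do not depend on the point or on the small parameters $s,\ep$.

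\item The germ $X$ is a finite union of closed subanalytic \emph{pancakes}, on each of which the inner and outer distances are equivalent. The inner distance $d_X$ is equivalent to a subanalytic one, \cite{KO}. Chaining pancakes, one sees that a connected subset of outer diameter $\de$ has $d_X$-diameter $\lesssim\de$.

\item We follow \cite[\S3]{KM}. A closed subanalytic germ $Y\subset X$ is \emph{thin} if its dimension exceeds that of its tangent cone. A \emph{link-homotopy} is a homotopy of the inclusion $Y\subset X$ that preserves $\|x\|$. We call a thin $Y$ a \emph{fast cycle of level} $\be\ge1$ if it admits no link-homotopy onto a non-thin germ inside any subanalytic neighborhood on which $d_X(x,Y)=o(\|x\|^\be)$.

Our cycles have connected links, and half-lines as tangent cones. In this case the \emph{vanishing rate} is the order in $t$ of the diameter of $Y\cap\{\|x\|=t\}$, \cite[\S3.3]{KM}.

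\item If $M'$ is an open Runge subset of a Stein space $M$ of dimension $\le m$, then $H_i(M,M';\Z)=0$ for $i>m$, \cite{CM}. Hence $H_m(M')\to H_m(M)$ is injective. For us $M$ is a closed analytic subset of a convex domain. The subset $M'$ is cut out by a convex domain, or by two balls with disjoint closures.
\end{enumerate}

\subsection{Balls around arcs}\label{stable}
Take a subanalytic family of sets with non-negative functions, depending on $s>0$. Let $A_\ep$ denote the sublevel sets. By Hardt triviality there are finitely many atypical levels, subanalytic in $s$. Each of them tends to $0$ with $s$ or stays away from $0$. Hence the inclusions $A_{\ep'}\subset A_\ep$ are homotopy equivalences for $0<s\ll\ep'<\ep\ll1$, and the homotopy type does not depend on $s$. We always work in this range.

Call two such families \emph{interleaved} if there are maps $A_\ep\to A'_{C\ep}$ and $A'_\ep\to A_{C\ep}$, compatible with inclusions, whose compositions are homotopic to inclusions after enlarging $C$. Interleaved families are homotopy equivalent.

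For an arc $\ga\subset X$ and a rational $\be\ge1$, let $B(\ga,\be)$ be the connected component of $\ga(s)$ in $X\cap\{\|x-\ga(s)\|\le\ep s^\be\}$. By \S\ref{basics}.iii, two arcs define the same component exactly when their inner distance is $o(s^\be)$. For the same reason a subanalytic inner bi-Lipschitz homeomorphism $\Phi$ interleaves these balls. Thus
\begin{equation}\label{inv}
B(\ga,\be)\simeq B(\Phi\ga,\be).
\end{equation}

\subsection{Derivatives along generic parameters}
\begin{Lemma}\label{bertini}
Let $F\in\C[u,s,z]$, where $u\in\C^k$, $s\in\C$, $z\in\C^m$. There is an algebraic hypersurface $\De\subset\C^k$ such that, near each point $(u_0,0,z_0)$ with $u_0\notin\De$,
\[|\di_{u_i}F|\lesssim|F|+\sum_j|z_j\di_{z_j}F|.\]
\end{Lemma}
\begin{proof}
Let $A$ be the localization of $\C(u)[s,z]$ at $1+(s)$, and let $I=(F,z_1\di_{z_1}F,\dots,z_m\di_{z_m}F)\subset A$. It suffices to prove that $\di_{u_i}F$ is integral over $I$. Indeed, an equation of integral dependence has a common denominator $\de(u)+s\cdot(\cdots)$ with $\de\neq0$, and it gives the inequality wherever $\de(u_0)\ne0$.

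All the maximal ideals of $A$ contain $s$. By the valuative criterion, \cite[\S6.8]{HS}, it is enough to test on embeddings $A\to K[[t]]$, where $K\supset\C(u)$ is algebraically closed and $s$ has positive order. Changing $t$, we can assume $s=t^e$. Extend $\di_{u_i}$ to a derivation $D$ of $K$, and then coefficientwise to $K[[t]]$. Then $Ds=0$, and $D$ does not decrease orders. Therefore $\di_{u_i}F=D(F)-\sum D(z_j)\di_{z_j}F\in I\cdot K[[t]]$.
\end{proof}
The lemma applies equally to polynomials in a root of $s$.

\subsection{Euler characteristics via logarithmic forms}
Let $G\in\C[z_1,\dots,z_m]$ have coefficients subanalytic in $s$, and exponents in the simplex $\{\sum m_j/A_j\le1\}$. Put $w_0=G$ and $w_j=z_j$. Suppose these functions define a simple normal crossing divisor. For $J\subseteq\{1,\dots,m\}$, the torus $\{z_j\ne0\Leftrightarrow j\in J\}$ splits into the strata $S_J$, where $G\ne0$, and $S_J'$, where $G=0$.

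Fix real numbers $\alpha_0,\dots,\alpha_m$, linearly independent over $\Q$. On a stratum $S$ put $\eta=\sqrt{-1}\sum\alpha_j\,dw_j/w_j$, summing over those $w_j$ that do not vanish on $S$. Take a subanalytic family of proper $C^2$ functions $\theta=\theta_s:\C^m\to\R_{\ge0}$. Suppose that on each stratum $\di\theta=\theta\sum\nu_j\,dw_j/w_j$, with real and uniformly bounded functions $\nu_j$.

\begin{Lemma}\label{count}
Let $t>0$ be sufficiently small or sufficiently large, and let $s$ be small, depending on $t$. Let $S$ be $S_J$ or $S'_J$, and let $\Omega$ be a union of connected components of $\overline S\cap\{\theta\le t\}$. Then $(-1)^{\dim S}\chi(\Omega\cap S)$ is the number of zeros of $\eta$ in $\Omega\cap S$, counted with multiplicities. This number is at most $\prod_{j\in J}A_j$.
\end{Lemma}
\begin{proof}
As in \S\ref{stable}, $t$ is a regular value of $\theta$ on all the strata.

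{\bf Step 1.} We claim that $\eta$ is nowhere a real multiple of $\di\theta$ on $S\cap\{\theta=t\}$. Otherwise, by subanalyticity, such points exist in the whole range of $(s,t)$. Choose them subanalytically, $z(s,t)$. By the Puiseux theorem with parameters, \cite{Pa}, each non-zero $w_j$ equals $s^{c_j}(\phi_j(t)+o(1))$, and this expansion can be differentiated in $t$. Moreover, $\phi_j\sim\mathrm{const}\cdot t^{e_j}$ with $e_j\in\Q$.

Put $\xi=t\di_tz$. Let first $s\to0$, and then $t\to0$ (or $\infty$). We get $(dw_j/w_j)(\xi)\to e_j$. The number $(\di\theta/\theta)(\xi)$ has real part $1/2$, and its imaginary part tends to $0$. In particular, not all the $e_j$ vanish. Hence $\eta(\xi)$ has a non-zero imaginary limit, a contradiction.

{\bf Step 2.} Let $D=\overline S\setminus S$. The section $\di\theta$ of $T^*\overline S(\log D)$ does not vanish on $\di\Omega$. Its relative Euler number is $(-1)^{\dim S}\chi(\Omega\cap S)$. For $D=\varnothing$ this is the Poincar\'e--Hopf theorem. Adding a component to $D$ adds to the zeros of a generic section the zeros of its restriction to that component. So the general case follows by induction.

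The segment from $\di\theta$ to $\eta$ has no zeros on $\di\Omega$. Off $D$ this is Step 1. On $D$ it holds because the residues of $\eta$ are non-zero and those of $\di\theta$ vanish. The zeros of $\eta$ in $\Omega$ thus form a compact analytic subset of $\C^m$, hence a finite one, and they compute the Euler number.

{\bf Step 3.} On $S_J$ the zeros are defined by $\alpha_0z_j\di_jG+\alpha_jG=0$. On $S'_J$ they are defined by $G=0$ and $\alpha_iz_j\di_jG=\alpha_jz_i\di_iG$, for a fixed $i\in J$. In both cases we have $|J|$ equations with exponents in the simplex. By Kouchnirenko's bound, \cite{Be}, the number of isolated solutions in the torus is at most $|J|!$ times its volume.
\end{proof}

\section{Fast cycles at all the jumps of weights}
\subsection{The general criterion}
Here $X_o$ can have arbitrary singularities.

\begin{Theorem}\label{criterion}
Let $k<n$ be a jump. The following holds for all $v\in\C^k$ outside a nowhere dense subanalytic set. Suppose $F_v$ has a smooth connected component $F$ of dimension $n-k$, with $H_{n-k}(F)\ne0$. Then $X$ has a fast cycle $Y$ of level $\om_k$ with the properties:
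\begin{enumerate}
\item Its tangent cone is a half-line, and its link is homotopy equivalent to $F$.
\item Its vanishing rate is at least $\om_{k+1}$. Equality holds if $x_{k+1}$ is non-constant on $F$.
\end{enumerate}
\end{Theorem}
\begin{proof}
{\bf Step 1} (the choice of $v$). Write $x=(x',x'')\in\C^k\times\C^{N-k}$, and represent $X$ in a small product of open balls. By Hardt triviality, $\pi_k|_X$ is locally trivial off a closed nowhere dense subanalytic set $D$. There its fibres have dimension $\le n-k$. The set $\{(u,s):s>0,\ s^\om u\in D\}$ has real dimension $\le2k$. Hence its closure meets $\{s=0\}$ in a nowhere dense set. Take $v$ off this set, with $v_1\ne0$.

Then $s^\om\mathcal V\cap D=\varnothing$ for a ball $\mathcal V\ni v$ and all small $s$. So the inclusion of the fibre $M_s=X\cap\pi_k^{-1}(s^\om v)$ into the tube $T_s=X\cap\pi_k^{-1}(s^\om\mathcal V)$ is a homotopy equivalence.

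{\bf Step 2} (the cycle). For large $R$ the set $F^0=F\cap\{\|z\|\le R\}$ is a manifold with boundary, and a deformation retract of $F$. The equations $s^{-p_i}(f_{p_i}+f_{>p_i})(s^\om(v,z))=0$ deform it into a smoothly trivial family $F^s$. Put $Y_s=s^\om(v,F^s)\subset M_s$ and $Y=\bigcup_{s\ge0}Y_s$.

The norm increases along the curves of the trivialization, so the link of $Y$ is homeomorphic to $F^0$. The set $Y_s$ lies within $O(s^{\om_{k+1}})$ of the point $(s^\om v,0)$, whose norm is $\asymp s$. If $z_{k+1}$ is non-constant on $F$, then $x_{k+1}$ varies on the link by $\asymp s^{\om_{k+1}}$. This gives (1), (2), and the thinness of $Y$.

{\bf Step 3.} The set $Y_s$ is a component of the intersection of $M_s$ with an ellipsoid. By \S\ref{basics}.v and Step 1, the map $H_{n-k}(Y_s)\to H_{n-k}(T_s)$ is injective.

Take a link-homotopy inside a neighborhood where $d_X(x,Y)=o(\|x\|^{\om_k})$. It keeps $Y_s$ within $o(s^{\om_k})$ of $(s^\om v,0)$, hence inside $T_s$. A non-thin germ in this neighborhood is a finite union of arcs. A link-homotopy onto it would contract $Y_s$ in $T_s$, contradicting the injectivity.
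\end{proof}

\begin{Remark}
The topological assumption has to be imposed on $X_o$, not only on $X$. Take $f_p=x_1^2x_3+x_2^3$, with weights $(1,2,4)$, and $f_{>p}=x_3^3$. Both $X$ and $X\cap V(x_1)$ have isolated singularities, and $\mathrm{Sing}(X_o)\subset V(x_1)$. Yet $X$ is a cone, so it has no fast cycles of level $1$. Thus the main theorem of \cite{KM} needs an additional assumption for non-trivial perturbations of non-isolated singularities. In this example $F_v\cong\C$.
\end{Remark}

\subsection{Isolated singularities}
\begin{Proposition}\label{fibre}
Let $X_o$ be an ICIS and $1\le k\le n$. For $v$ off an algebraic hypersurface, $F_v$ is smooth, non-empty, of dimension $n-k$. If $k<n$, then $F_v\simeq\vee^{\mu_k}S^{n-k}$, and moreover:
\begin{enumerate}
\item If $p_i>\om_k+\om_{n+i}$ for some $i$, then $\mu_k>0$.
\item If $c=1$ and $d:=p_1>2\om_N$, then $\mu_k\ge\prod_{j>k}(d/\om_j-2)$.
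\end{enumerate}
\end{Proposition}
\begin{proof}
Smoothness follows from Sard's theorem. Note that $p_1>\om_n$. Otherwise $f_{p_1}$ depends on $x_1,\dots,x_{n-1}$ only, and $df_{p_1}$ vanishes on the positive-dimensional set $X_o\cap V(x_1,\dots,x_{n-1})$.

Put $g_i(z)=f_{p_i}(v,z)$. Let $\mathcal H$ be the space of polynomial maps $h(z)\in\C^c$ such that $h_i$ has weighted degree $<p_i-\om_k$. It contains the constants.

{\bf Step 1} (tameness at infinity). Let $h$ range over a bounded subset of $\mathcal H$, and let $z\in V(g+h)$ with $\tau=\si(z)$ large. We claim that each $w\in\C^c$ equals $d_z(g+h)(\xi)$ for a vector $\xi$ satisfying
\begin{equation}\label{tame}
\max_j|\xi_j|\tau^{-\om_j}\lesssim\max_i|w_i|\tau^{\om_k-p_i}.
\end{equation}
Put $s=1/\tau$ and $x=(x',x'')=s^\om(v,z)$. Then $\si(x'')=1$ and $f_{p_i}(x)=o(s^{\om_k})$. Let $\varphi=\sum\lambda_if_{p_i}$ with $\|\lambda\|=1$. As $X_o$ is an ICIS, $\|d\varphi(x)\|\gtrsim1$. Apply Lemma \ref{bertini} to $\varphi(s^\om u,x'')$, with $(x'',\lambda)$ as the $z$-variables. These range over a compact set. For generic $v$ and $i\le k$ we get
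\[s^{\om_k}|\di_i\varphi|\le s^{\om_i}|\di_i\varphi|\lesssim o(s^{\om_k})+\|\di_{x''}\varphi\|.\]
Hence $\|\di_{x''}\varphi\|\gtrsim s^{\om_k}$ for all $\lambda$. The rescaled perturbations $s^{p_i}h_i(s^{-\om}x'')$ have derivatives $o(s^{\om_k})$. So the rescaled differential of $g+h$ has a right inverse of norm $\lesssim s^{-\om_k}$. This is \eqref{tame}.

{\bf Step 2.} By \eqref{tame} the singular points of $V(g+h)$ stay in a compact set, so they are isolated. Also, any variation $\dot h\in\mathcal H$ is compensated by a vector field that is bounded in the complete metric $\sum|dz_j|^2/(1+\tau)^{2\om_j}$. Thus the family $V(g+h)$ is locally trivial over the set of $h$ with smooth fibres. This set is Zariski open and dense. Hence all the smooth members are diffeomorphic to $F_v$.

{\bf Step 3.} The set $\{\|g\|\le\de\}$ retracts to $F_v$ for small $\de$. Apply Morse theory to $\log\|g\|^2$ on the sets $\{\de\le\|g\|\le K\}$. By \eqref{tame} its gradient is bounded below off a compact set. Its Levi form is pulled back from $\mathbb P^{c-1}$, so has a kernel of dimension $\ge n-k+1$. Subtract a small multiple of $\|z\|^2$ near the critical set, and perturb to a Morse function. All the indices are then $\ge n-k+1$. So the pair $(\C^{N-k},F_v)$ is $(n-k)$-connected. In particular, $F_v\ne\varnothing$. For $k<n$ the Stein manifold $F_v$ is $(n-k-1)$-connected, hence a bouquet of $(n-k)$-spheres.

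{\bf Step 4.} Choose $h$ to cancel, in each $g_i$, all the terms of weighted degree $<p_i-\om_k$. Then $0\in V(g+h)$. In case (1) the last $c-i+1$ equations have no linear terms in $z_{k+1},\dots,z_{n+i}$. Only $c-i$ variables remain, so $0$ is a singular point. In case (2) the equation has weighted order $\ge d-\om_k$. Thus its Milnor number at $0$ is at least $\prod_{j>k}(d-\om_k-\om_j)/\om_j\ge\prod_{j>k}(d/\om_j-2)$. In both cases the top homology of the Milnor fibre embeds into that of a nearby smooth member, by \S\ref{basics}.v.
\end{proof}

\begin{Theorem}\label{icis}
Let $X_o$ be an ICIS. Let $k<n$ be a jump, with $p_i>\om_k+\om_{n+i}$ for some $i$. Then $X$ has a fast cycle of level $\om_k$, of homotopy type $\vee^{\mu_k}S^{n-k}$ with $\mu_k>0$, and of vanishing rate exactly $\om_{k+1}$.
\end{Theorem}
\begin{proof}
Combine Theorem \ref{criterion} with Proposition \ref{fibre}. The proposition also shows that $\pi_{k+1}|_{X_o}$ is dominant. Hence $x_{k+1}$ is non-constant on the generic $F_v$.
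\end{proof}
The numerical condition holds at every jump if $p_c\ge2\om_N$. This is the case when all the $f_{p_i}$ lie in $(x)^3$, as one of them must then contain a monomial $x_N^ax_j$ with $a\ge2$. The cone $V(x_1x_3+x_2^2)$, with weights $(1,2,3)$, shows that the inequality has to be strict.

\section{Recovering the weights from the inner metric}
Now $N=n+1$, and $X=V(f)$ is semi-weighted-homogeneous, with $f=f_d+f_{>d}$. By finite determinacy we can take $f$ to be a polynomial. Put $a_j=d/\om_j$ and assume $\sum1/a_j\le1/7$.

\subsection{Core arcs and charts}
For $1\le k<n$ fix an algebraic hypersurface $\De_k\subset\C^k$ containing $\{v_1=0\}$ and the exceptional set of Proposition \ref{fibre}. By Lemma \ref{bertini}, applied to $f(s^\om u,x'')$, we can also assume
\begin{equation}\label{gen}
s^{\om_i}|\di_if|\lesssim|f|+\sum_{j>k}|x_j\di_jf|,\qquad i\le k,
\end{equation}
whenever $x$ and $s$ are small and $s^{-\om}\pi_k(x)$ is close to a given $v\notin\De_k$. Enlarge these hypersurfaces, by descending induction, so that $v\notin\De_k$ implies $\{v\}\times\C\not\subset\De_{k+1}$.

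An arc $\ga\subset X$ is a \emph{$k$-core arc} if $s^{-\om}\ga(s)$ converges to a point $p\in X_o$ with $\pi_k(p)\notin\De_k$. Suppose $\de$ is an arc in $\C^k$ with $s^{-\om}\de(s)\to v\notin\De_k$. Then $\de$ lifts to a $k$-core arc, by the implicit function theorem at any point of $F_v$. Locally this works in subanalytic families.

A \emph{chart} consists of the following data:
\begin{itemize}
\item a jump $k<n$, and a rational $\be$ with $\om_k<\be\le\om_{k+1}$;
\item an arc $x^o(s)\in\C^k\times\{0\}$ with $s^{-\om}x^o(s)\to(v,0)$, where $v\notin\De_k$.
\end{itemize}
We also allow the initial chart: $k=0$, $\be=1$, $x^o=0$. Put
\[\rho=s^\be,\qquad x=x^o(s)+\rho\zeta,\qquad l=\#\{i:\om_i\le\be\},\qquad P=\prod_{j>l}a_j.\]
For $q=(q',q'')\in\C^l\times\C^{N-l}$ let $B_q=X\cap\{\|\zeta-q\|\le\ep\}$. In the initial chart we require $q\ne0$. If $\zeta\to q$ along an arc $\ga\subset X$, then $B(\ga,\be)$ is a component of $B_q$. Changing $x^o$ by $o(\rho)$ has no effect, so we take it polynomial in a root of $s$.

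\subsection{The topology of balls}
\begin{Proposition}\label{balls}
Fix a chart, and let $B$ be a connected component of some $B_q$.
\begin{enumerate}
\item If $l\ge n$, then $|\chi(B)|\le1$.
\item If $l<n$, then $|\chi(B)|\le\frac43P$. Moreover, there is a finite set $Z\subset\C$, depending only on the chart, such that $|\chi(B)|\le\frac4{27}P$ whenever $q_j\notin Z$ for some $j>l$.
\item If $l<n$ and $B=B(\ga,\be)$ for an $l$-core arc $\ga$, then $|\chi(B)|\ge\frac12P$ and $b_{n-l}(B)\ge\frac57P$.
\item In case (3) one has $q=(q',0)$, and every other component of any $B_{(q',q'')}$ has $b_{n-l}<\frac12P$.
\end{enumerate}
\end{Proposition}
\begin{proof}
In Steps 1--2 we eliminate $x_1,\dots,x_l$, in which $f$ can have very high degree. In Steps 3--6 we estimate the topology of the resulting model. We use the elementary bounds, with products over $j>l$:
\begin{equation}\label{num}
\prod(a_j-2)\ge\tfrac57P,\qquad\prod(a_j+1)\le e^{1/7}P<\tfrac76P,\qquad\prod(a_j+2)\le e^{2/7}P<\tfrac43P.
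\end{equation}

{\bf Step 1} (a gradient estimate). For $\zeta$ near $q$ we have $s\lesssim\si=\si(x)\ll1$. Put
\[E=\rho\,\si^{d-\be},\qquad\rho_i=\min(\rho,\si^{\om_i}).\]
Then $E\gtrsim s^d$, and $|x_i-x_i^o|\lesssim\rho_i$ for all $i$. We claim:
\begin{equation}\label{key}
|f|+\sum_i\rho_i|\di_if|\gtrsim E.
\end{equation}
The critical point of $f_d$ is isolated, so at each point $\si^{\om_i}|\di_if|\gtrsim\si^d$ for some $i$. If $i>k$, then $\om_i\ge\be$, and $\rho_i|\di_if|\gtrsim\si^d\min(\rho\si^{-\be},1)\gtrsim E$. If $i\le k$, then by \eqref{gen} the left side of \eqref{key} is $\gtrsim\si^d(s/\si)^{\om_i}\gtrsim\si^d(s/\si)^\be=E$.

Consequently $B_q$ is interleaved with $T_\ep=\{\|\zeta-q\|\le\ep,\ |f|\le\ep E\}$. One map is the inclusion. The other is the limit of the flow
\[\dot x_i=-f\cdot\rho_i^2\,\overline{\di_if}\Big/\sum_j\rho_j^2|\di_jf|^2,\]
which fixes $X$. Along this flow $f$ decays as $e^{-t}$, and $|\dot x_i|\lesssim\ep e^{-t}\rho_i$ by \eqref{key}. So $\zeta$ and $\log\si$ change by $O(\ep)$. The trajectories therefore stay in $T_{C\ep}$ and converge uniformly to $X$.

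{\bf Step 2} (the model). Delete from $f$ each monomial that involves some $x_j$, $j>l$, and has weight $\ge d+\om_j$. Such a monomial is $\lesssim\rho\si^d=o(E)$. The same bound holds for its derivatives $\rho_i\di_i$, $i>l$. In the remaining polynomial substitute $(\zeta_1,\dots,\zeta_l)=q'$ and add $s^M$, with $M>d$. We get a polynomial $G$ in $z=(\zeta_j)_{j>l}$.

If $\om_{j_0}$ is the lowest weight of a variable in a monomial $\prod z_j^{m_j}$ of $G$, then $\sum m_j\om_j<d+\om_{j_0}$. Hence
\begin{equation}\label{newton}
\sum_{j>l} m_j/A_j<1,\qquad\text{where } A_j=a_j+1.
\end{equation}
This persists under translations of $z$. The critical values of $G-s^M$ on the coordinate subspaces through $q''$ are finitely many subanalytic functions of $s$. So we can choose $M$ such that $G$ and the $z_j-q_j$ define a simple normal crossing divisor.

For $i\le l$ we have $\rho|\di_if|\lesssim\rho\si^{d-\om_i}\le E$. Also,
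\begin{equation}\label{E}
E\asymp\rho\Big(s^{d-\be}+\sum_{j>l}|x_j|^{(d-\be)/\om_j}\Big).
\end{equation}
Thus $|f-G|\lesssim\ep E$ on the ball. Replace $E$ by the right side of \eqref{E}. Then $T_\ep$ is interleaved with the product of a ball in $\C^l$ and the set
\[\Omega=\{z\in\C^{N-l}:\ \|z-q''\|\le\ep,\ |G|\le\ep E\}.\]
Hence $B_q\simeq\Omega$. Here $E$ can be replaced by any equivalent subanalytic function.

{\bf Step 3} (part 1). If $l=N$, then $\Omega$ has at most one point. Let $l=n$, so that $\Omega\subset\C$. Put $y=s^{-\om_N}x_N$. Then $s^{-d}G$ converges to a polynomial $g(y)$. Take a circle $|y|=K$, avoiding the zeros of $g$ if $g\not\equiv0$. We can use $E=s^d\max(K,|y|)^{(d-\be)/\om_N}$.

On a bounded component of $\C\setminus\Omega$ one has $|G|>\ep E$, while $|G|\le\ep E$ on its boundary. The function $\log(|G|/E)$ is subharmonic off the circle. So every such component meets the circle. If $g\equiv0$, this is impossible. If $g\not\equiv0$, the circle is disjoint from $\Omega$, so it meets only one component. Hence $b_1(\Omega)\le1$ and $\chi(B)\in\{0,1\}$.

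{\bf Step 4} (part 2). In \eqref{E} replace $|x_j|$ by $\rho$ whenever $q_j\ne0$. Then $E$ is a function of the $|z_j-q_j|$. The function $\theta=\|z-q''\|^2+|G|^2/E^2$ satisfies the assumptions of Lemma \ref{count}, in coordinates centered at $q''$. The sets $\{\theta\le\ep^2\}$ are interleaved with $\Omega$.

The Euler characteristic of a component is the sum of the contributions of the strata. Those of $S_J$ and $S_J'$ have opposite signs. Therefore
\[|\chi(B)|\le\sum_J\prod_{j\in J}A_j=\prod_{j>l}(a_j+2)\le\tfrac43P.\]

Now fix $j>l$. Apply Lemma \ref{bertini} to $f(x^o+\rho\zeta)$, with $u=\zeta_j$. For $q_j$ off a finite set we get
\[\rho|\di_jf|\lesssim|f|+\sum_{i\ne j}\rho_i|\di_if|\qquad\text{near }q.\]
So $\di_j$ lifts to a bounded vector field on $X$, and $B_q$ is interleaved with its slice $\zeta_j=q_j$. Moreover, \eqref{key} holds without the $j$-th term. Thus the whole argument can be run inside this slice. This removes the factor $a_j+2\ge9$ from the bound.

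{\bf Step 5} (part 3). Let $s^{-\om}\ga\to p$ and $\hat v=\pi_l(p)$. Then $\hat v=(v,q_{k+1},\dots,q_l)\notin\De_l$. Also $q''=0$, because $\om_{l+1}>\be$.

Inequality \eqref{gen}, with $l$ in place of $k$, holds near $(q',q'')$ for any $q''$. It allows us to drop the terms $i\le l$ from \eqref{key}. Hence $|G|+\sum_{j>l}\rho_j|\di_{x_j}G|\gtrsim E$. The flow of Step 1, applied to $G$, now gives
\begin{equation}\label{slice}
B_{(q',q'')}\simeq V(G)\cap\{\|z-q''\|\le\ep\}.
\end{equation}

In the coordinates $y_j=s^{-\om_j}x_j$, $j>l$, the polynomial $s^{-d}G$ converges to $f_d(\hat v,y)$. So for large $R$ the set $C=V(G)\cap\{\|y\|\le R\}$ is homotopy equivalent to $F_{\hat v}\simeq\vee^{\mu_l}S^{n-l}$. It lies in one component $\Omega^0$ of $V(G)\cap\{\|z\|\le\ep\}$. This component corresponds to $B$, as the projection of $\ga(s)$ is joined to $C$ by a short segment on which $G=o(s^d)$. By \S\ref{basics}.v, Proposition \ref{fibre} and \eqref{num},
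\[b_{n-l}(B)\ge\mu_l\ge\tfrac57P.\]

Apply Lemma \ref{count} twice, with the same form $\eta$: to $\Omega^0$ with $\theta=\|z\|^2$, and to $C$ with $\theta=\|y\|^2$. Let $n_J$ be the number of zeros of $\eta$ on $S_J'\cap(\Omega^0\setminus C)$, and let $m=N-l$. Keeping only the terms with $m-|J|$ odd, we get
\[(-1)^{n-l}\big(\chi(\Omega^0)-\chi(C)\big)=\sum_J(-1)^{m-|J|}n_J\ge-\tfrac12\Big(\prod(a_j+2)-\prod a_j\Big)\ge-\tfrac16P.\]
As $m\ge2$, we have $P\ge49$. Thus $|\chi(B)|\ge\frac57P-1-\frac16P\ge\frac12P$.

{\bf Step 6} (part 4). By \eqref{slice}, the two components are represented by smooth pieces of $V(G)$ with transversal boundaries. They lie in one ball or in two disjoint balls. Fix $s$, and add to $G$ a small polynomial $\de\sum z_j^{\lceil A_j\rceil}+\de'$, with generic $\de'$. This does not change the topology of the pieces.

By \eqref{newton} the new polynomial is a Brieskorn polynomial plus terms of lower weight. Its smooth fibres have $b_{n-l}=\prod(\lceil A_j\rceil-1)<\frac76P$, see \cite{Br}. By \S\ref{basics}.v this number bounds the sum of the $b_{n-l}$ of the two pieces. It remains to note that $\frac76-\frac57<\frac12$.
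\end{proof}

\subsection{Invariance of the weights}
\begin{Theorem}\label{main}
Let $X,\tX\subset(\C^{n+1},o)$ be semi-weighted-homogeneous, with $\om_1=\tilde\om_1=1$. Suppose $\sum\om_i\le d/7$ and $\sum\tilde\om_i\le\tilde d/7$. If there is a subanalytic inner bi-Lipschitz homeomorphism of germs $\Phi:X\to\tX$, then $\om_i=\tilde\om_i$ for all $i\le n$.
\end{Theorem}
\begin{proof}
We go from one jump to the next. For $0\le k<n$ put $\be=\min(\om_{k+1},\tilde\om_{k+1})$, and consider the statement:
\begin{quote}
$(H_k)$\quad $k$ is a jump for both germs, $\om_i=\tilde\om_i$ for $i\le k$, and there are $k$-core arcs $\ga\subset X$, $\tilde\ga\subset\tX$ with $d_{\tX}(\Phi\ga,\tilde\ga)=O(s^\be)$.
\end{quote}
It is symmetric in $X$ and $\tX$. We regard $(H_0)$ as true, with the constant arcs $\ga=\tilde\ga=o$.

Assume $(H_k)$. Take the charts with exponent $\be$ and centers $(\pi_k\ga,0)$, $(\pi_k\tilde\ga,0)$. We get the numbers $l,P$ and $\tilde l,\tilde P$, with $\max(l,\tilde l)>k$. If $l,\tilde l\ge n$, then $\om_i=\be=\tilde\om_i$ for $k<i\le n$, and we are done. So let, say, $l<n$. We prove $(H_l)$, with $l>k$. This suffices, by iteration.

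{\bf Step 1} (a family of core arcs). Take a small ball $W\subset\C^l$ such that $(v,w_{k+1},\dots,w_l)\notin\De_l$ for $w\in W$. Lift the arcs $\pi_lx^o+s^\be w$ to a subanalytic family of $l$-core arcs $\ga_w$.

We have $d_X(\ga,\ga_w)=O(s^\be)$. For $k=0$ this is clear. For $k>0$ the limits of $s^{-\om}\ga$ and $s^{-\om}\ga_w$ lie in the connected manifold $F_v$. A path joining them deforms to a path of bounded length in $s^{-\om}X$, lying over the segment between $s^{-\om}\pi_k\ga$ and $s^{-\om}\pi_k\ga_w$. The corresponding path in $X$ has length $O(s^\be)+O(s^{\om_{k+1}})$.

Hence $\Phi\ga_w$ has a limit $\psi(w)\in\C^N$ in the chart of $\tX$. For $k=0$ this limit is non-zero. The map $\psi$ is subanalytic, and its fibres are finite. Indeed, suppose $\psi(w_1)=\psi(w_2)$ and the two image arcs lie in the same pancake. Then their inner distance is $o(s^\be)$, so $w_1=w_2$. Therefore $\dim_\R\psi(W)=2l$.

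{\bf Step 2} (the next weight and its multiplicity). By \eqref{inv} and Proposition \ref{balls}(3), we have $|\chi(B(\Phi\ga_w,\be))|\ge\frac12P>1$. By part (1), $\tilde l<n$. So Step 1 applies to $\Phi^{-1}$ as well, and parts (2), (3) give $\frac12\tilde P\le\frac43P$. Thus
\[|\chi(B(\Phi\ga_w,\be))|\ge\tfrac12P\ge\tfrac3{16}\tilde P>\tfrac4{27}\tilde P.\]
By part (2), $\psi(W)\subset\C^{\tilde l}\times\tilde Z^{N-\tilde l}$, with $\tilde Z$ finite. Hence $l\le\tilde l$. By symmetry $l=\tilde l>k$. It follows that $\om_i=\be=\tilde\om_i$ for $k<i\le l$, and that $l$ is a jump for both germs.

{\bf Step 3} (core arcs go near core arcs). By symmetry we can assume $P\ge\tilde P$. The set $\pi_l\psi(W)\subset\C^l$ has full dimension. So we can choose $\de=\ga_w$ such that the limit of $s^{-\tilde\om}\pi_l\Phi\de$ lies off $\tilde\De_l$. Lift $\pi_l\Phi\de$ to an $l$-core arc $\tilde\de\subset\tX$.

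Let $\be_1$ be the order in $s$ of $d_{\tX}(\Phi\de,\tilde\de)$. As in Step 1, both arcs are at inner distance $O(s^\be)$ from $\tilde\ga$. So $\be_1\ge\be$. Suppose that $\be_1<\min(\om_{l+1},\tilde\om_{l+1})$. If $\be_1=\be$, keep the charts. If $\be_1>\be$, take the charts with jump $l$, exponent $\be_1$, and centers $(\pi_l\de,0)$, $(\pi_l\tilde\de,0)$. In both cases $l,P,\tilde P$ are unchanged.

The components $B(\Phi\de,\be_1)$ and $B(\tilde\de,\be_1)$ are distinct, and have the same $q'$. Parts (3), (4) and \eqref{inv} give
\[\tfrac57P\le b_{n-l}(B(\de,\be_1))=b_{n-l}(B(\Phi\de,\be_1))<\tfrac12\tilde P.\]
This contradicts $P\ge\tilde P$. Hence $(H_l)$ holds, with the arcs $\de,\tilde\de$.
\end{proof}

\subsection{Examples and applications}
\begin{enumerate}[\bf i.]
\item (High multiplicity) The polynomial $f_d$ contains a monomial $x_N^ax_j$ with $a\ge\mathrm{mult}(X)-1$. Thus $\sum\om_i/d\le(n+1)/(\mathrm{mult}(X)-1)$. So Theorem \ref{main} applies to all the semi-weighted-homogeneous hypersurface germs of multiplicity $>7(n+1)$.

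\item (No good coordinate sections) Let $f_d=x_1^{e_1}x_2+x_2^{e_2}x_3+\dots+x_{n+1}^{e_{n+1}}x_1$, with all $e_i\ge2$ and the variables in any order. Every coordinate hyperplane section has a non-isolated singularity. Still, Theorem \ref{icis} gives a fast cycle at every jump $k<n$, for every perturbation. If all $e_i\ge7(n+1)$, then Theorem \ref{main} applies too.

\item (Exotic Lipschitz structures with a fixed first rate) Let $n\ge3$, and fix primes $e_1>e_2\ge29$. Take $f=x_1^{e_1}+x_2^{e_2}+g(x_3,\dots,x_{n+1})$, where $g$ is weighted-homogeneous of degree $1$ with an isolated critical point. Suppose the weights of $g$ exceed $1/e_2$, have denominators prime to $e_1e_2$, and have sum $\le1/14$.

Each eigenvalue of the monodromy of $f$ has order divisible by $e_1e_2$. So the characteristic polynomial takes the value $1$ at $1$. By \cite[Theorem 8.5]{Mi} the link is a topological sphere, and $V(f)$ is homeomorphic to $(\R^{2n},o)$. All these germs have the same ratio $\om_2/\om_1=e_1/e_2$. By Theorem \ref{main}, their subanalytic inner Lipschitz types determine the $n-2$ lowest weights of $g$.
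\end{enumerate}

\end{document}
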